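\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,linktoc=page}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\cS{{\mathcal S}}
\def\prob{{\mathbf{Pr}}}
\def\rank{\textsf{rank}}
\def\spn{\textsf{span}}

\begin{document}

\title{Spanoid rank by pigeonhole -- a short proof of the barrier for LCCs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvir, Gopi, Gu and Wigderson introduced {\em spanoids} to model the inferences available in a Locally Correctable Code (LCC). Their main theorem says that, for $q\ge 3$, the largest rank of a $q$-query locally correctable spanoid on $n$ elements is $\widetilde\Theta(n^{1-\frac1{q-1}})$. Hence the refined Katz--Trevisan bound on the dimension of LCCs cannot be significantly improved by an argument that uses only these inferences.

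We give a short, self-contained proof of both halves of this theorem. The original upper bound rests on an analysis of the strongly connected components in a random directed graph process. We replace it by a deterministic count of triples, which settles the case of two queries. One standard sampling step then handles every larger $q$. The resulting bound has the same dependence on the error-tolerance as the original one, and the factor $\log n$ improves to $(\log n)^{1/(q-1)}$. For the lower bound we keep the original random construction and analyze it by a lighter union bound.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

We first recall the question about codes from which spanoids arose. We then give the definitions and state the theorems to be proved. Finally, we outline the proof and explain which of its ingredients come from earlier work.

\subsection{Locally Correctable Codes}

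Call a code $C\subseteq\Sigma^n$ a (zero-error) $q$-query LCC with error-tolerance $\delta$ if every coordinate $i$ has at least $\delta n$ pairwise disjoint $q$-sets of coordinates, each of which determines the $i$th symbol of any codeword. How large can the dimension $\log|C|/\log|\Sigma|$ be when $q$ and $\delta$ are constants?

Katz and Trevisan \cite{KT00} proved an upper bound of roughly $n^{1-1/q}$. Later work \cite{Woo07,DK11,IS18} lowered the exponent to $1-\frac1{q-1}$, and for two queries the answer is $\Theta(\log n)$ over any alphabet \cite{BGT17}. One way to prove such a bound is to exhibit a few coordinates from which all the others can be deduced by repeated local correction. Stronger bounds are known for restricted classes, such as codes over small alphabets \cite{KW04} and binary linear $3$-query codes \cite{KM24}, but their proofs use more information about the code.

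\subsection{Spanoids}

To find the limit of the deduction method, Dvir, Gopi, Gu and Wigderson \cite{DGGW20} discarded the codewords and kept only the deductions. The next two definitions are theirs.

\begin{define}[Spanoid, span, rank]
A {\em spanoid} $\cS$ on $[n]$ is a collection of rules $T\to i$, where $T\subseteq[n]$ and $i\in[n]$. A set $X\subseteq[n]$ is {\em closed} if $i\in X$ whenever there is a rule $T\to i$ with $T\subseteq X$. The smallest closed set containing $A$ is denoted $\spn(A)$. We write $A\models i$ for $i\in\spn(A)$. The {\em rank} of $\cS$ is the least size of a set $A$ with $\spn(A)=[n]$.
\end{define}

\begin{define}[$q$-LCS]
A {\em $q$-matching} is a family of pairwise disjoint $q$-subsets of $[n]$. A spanoid is a {\em $q$-query locally correctable spanoid ($q$-LCS) with error-tolerance $\delta>0$} if each $i\in[n]$ has a $q$-matching $M_i$ with $|M_i|\ge\delta n$ such that $T\to i$ is a rule for all $T\in M_i$.
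\end{define}

Disjointness forces $\delta\le 1/q$. Since the matchings are non-empty, we may and do assume that $\delta n\ge1$. The recovery sets of an LCC define an LCS. A codeword is determined by its symbols on any spanning set, so the dimension of the code is at most the rank of this LCS.

We now state what we prove. The two-query case comes first, since the general upper bound will be derived from it.

\begin{thm}[$2$-LCSs]\label{thm-2}
Every $2$-LCS on $[n]$ with error-tolerance $\delta$ has rank at most $\big(\ln(\delta n)+2\big)/\delta$.
\end{thm}

\begin{thm}[$q$-LCSs with $q\ge3$]\label{thm-q}
Let $q\ge3$, $n\ge 2^{12}$ and $1/n\le\delta\le1/q$, and put
$$R=\delta^{-\frac1{q-1}}\cdot n^{1-\frac1{q-1}}.$$
\begin{itemize}
\item {\em (Upper bound.)} Every $q$-LCS on $[n]$ with error-tolerance $\delta$ has rank at most $7R\,(\ln n)^{\frac1{q-1}}$.
\item {\em (Lower bound.)} Suppose that $\delta n$ is an integer. Let $M_1,\dots,M_n$ be independent, uniformly random $q$-matchings of size $\delta n$. With probability at least $1-2^{-\sqrt n/10}$, the $q$-LCS whose rules are $T\to i$ for $i\in[n]$ and $T\in M_i$ has rank greater than $R/(10\log_2n)$.
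\end{itemize}
\end{thm}

Theorem~\ref{thm-q} contains the barrier theorem \cite[Theorem 1.10]{DGGW20}, along with the quantitative versions of its two halves. These are the upper bound $O(R\log n)$ of \cite[Theorem 3.7]{DGGW20} and the lower bound of \cite[Theorem 4.1]{DGGW20}, which treats $\delta n=\lfloor n/2q\rfloor$.\footnote{Numbering follows the arXiv version. The exponent in the statement of Theorem 4.1 there is misprinted as $\frac{q-1}{q-2}$. Its proof gives $\frac{q-2}{q-1}$.} Theorem~\ref{thm-2} slightly sharpens the bound $O(\frac1\delta\log n)$ of \cite[Theorem 3.5]{DGGW20}, and is tight up to a constant factor (Example~\ref{ex-hadamard}). The results of that paper on functional rank are independent of these, and we do not discuss them.

\subsection{The proof and its relation to earlier work}

The main obstacle in the upper bound is that rules point in one direction. Every element can be derived in many ways, but a given element may be of no use in deriving others. When $q=2$ and all the matchings are perfect, this does not happen: an averaging argument doubles the span of a set by adding one element to it \cite{BGT17}. Extending that argument to partial matchings takes considerably more work, and gives $O(\delta^{-4}\log n)$.

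The proof in \cite{DGGW20}, which builds on the random restrictions of \cite{DSW14}, works from the other end. It fixes more and more elements, and shrinks a set of representatives that account for all the rest. To carry this out, it represents the spanoid by a set system and defines a class of `spread' distributions on directed graphs. It then follows the source components in a union of independent samples, giving each source a weight and treating heavy and light sources differently. Lastly, it constructs and analyzes one spread distribution for $q=2$ and another for $q\ge3$.

We keep the idea of shrinking a set of representatives, but need none of this machinery. When $q=2$, a rule $\{a,x\}\to b$ says that, once $a$ is fixed, the representative $b$ can be replaced by the representative of $x$. Two observations complete the argument.
\begin{enumerate}
\item Summed over {\em all} the representatives, at most $n$ of these offers replace $b$ by itself, since such an offer is determined by $x$. This removes the need for weights and for heavy and light sources.
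\item At least half of the other offers go the same way in the order of $[n]$, and such offers can be accepted simultaneously. This removes the need for connected components. (It is the folklore trick for finding an acyclic subgraph with half the edges of a directed graph.)
\end{enumerate}
The pigeonhole principle now supplies one element $a$ that eliminates about a $\delta$ fraction of the representatives. This is Lemma~\ref{lem-main}, the new part of the proof.

The other two steps use known ideas, and we prove both in full. The passage from $q$ queries to two is the sampling argument that Iceland and Samorodnitsky \cite[Section 3.1]{IS18} gave for binary linear codes, following \cite{Woo07,DK11}. It works equally well for spanoids, and it accounts for the better power of $\log n$. In the lower bound, the random construction and the idea of stopping a derivation early are from \cite{DGGW20}. Our only change is to take the union bound over pairs of sets, without listing the rules used. Alrabiah and Guruswami \cite{AG21} showed that the lower bound holds even for symmetric spanoids, and noted that the upper bound becomes a little easier in that special case. We assume no symmetry.

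\subsection{Organization}

Section~\ref{sec-prelim} introduces the one new definition we need. Section~\ref{sec-upper} proves the upper bounds, and Section~\ref{sec-lower} proves the lower bounds. Section~\ref{sec-conclusion} lists two remaining questions.

\section{Preliminaries on spanoids}\label{sec-prelim}

The set $\spn(A)$ can be built from $A$ one element at a time, by applying rules until the current set is closed. Also, spanning is {\em transitive}: if $X\subseteq\spn(A)$ and $X\models i$, then $A\models i$, because $\spn(A)$ is a closed set containing $X$. We abbreviate $A\cup\{a\}$ to $A+a$.

\begin{define}[Dominating set]
Let $A\subseteq[n]$. A set $B\subseteq[n]$ is {\em $A$-dominating} if for every $x\in[n]$ there is a single element $b\in B$ with $A+b\models x$.
\end{define}

For example, $[n]$ is $\emptyset$-dominating. If $B$ is $A$-dominating, then $A\cup B$ spans $[n]$, and so the rank is at most $|A|+|B|$.

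\section{Upper bounds on the rank of $q$-LCSs}\label{sec-upper}

We show that in a $2$-LCS, adding one element to $A$ lets us delete about a $\delta$ fraction of a dominating set. Repeating this gives Theorem~\ref{thm-2}, to which we then reduce the case $q\ge3$.

\subsection{A counting lemma}

\begin{lem}[Shrinking a dominating set]\label{lem-main}
In a $2$-LCS on $[n]$ with error-tolerance $\delta$, let $B$ be $A$-dominating. Then there are an element $a\in[n]$ and an $(A+a)$-dominating set of size at most $(1-\delta)|B|+\frac12$.
\end{lem}

\begin{proof}
For every $x\in[n]$ fix $\rho(x)\in B$ with $A+\rho(x)\models x$. Consider the ordered triples $(a,x,b)$ with $b\in B$ and $\{a,x\}\in M_b$. There are at least $2\delta n|B|$ of them, and each satisfies
\begin{equation}\label{eq-replace}
A+a+\rho(x)\models b.
\end{equation}
Since $M_b$ is a matching, a triple is determined by $b$ together with either $a$ or $x$. In particular, each $x$ gives at most one triple with $\rho(x)=b$. So at least $2\delta n|B|-n$ triples have $\rho(x)\ne b$. Reversing the order of $[n]$ if necessary, at least half of these have $\rho(x)<b$.

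By the pigeonhole principle, some $a\in[n]$ is the first entry of at least $\delta|B|-\frac12$ triples with $\rho(x)<b$. Their last entries $b$ are distinct. Delete these elements from $B$.

We claim that the remaining set is $(A+a)$-dominating. Given $y\in[n]$, let $b$ be the least element of $B$ with $A+a+b\models y$, which exists because $B$ is $A$-dominating. If $b$ had been deleted, then \eqref{eq-replace} and transitivity would give $A+a+\rho(x)\models y$ for some $\rho(x)<b$ in $B$, contrary to the choice of $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-2}}

Start with $A=\emptyset$ and $B=[n]$, and apply Lemma~\ref{lem-main} $t$ times. By induction on $t$, we obtain a set $A$ with $|A|\le t$ and an $A$-dominating set $B$ with
$$|B|\le(1-\delta)^tn+\frac1{2\delta}.$$
Take $t=\lceil\ln(\delta n)/\delta\rceil$, so that $(1-\delta)^tn\le e^{-\delta t}n\le1/\delta$. Since $\delta\le1/2$, the rank is at most
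$$|A|+|B|\le\frac{\ln(\delta n)}{\delta}+1+\frac1\delta+\frac1{2\delta}\le\frac{\ln(\delta n)+2}{\delta},$$
as required. \qed

\subsection{Proof of upper bound from Theorem~\ref{thm-q}}

As in \cite{IS18}, we fix a random set of elements, large enough that many rules are left with only two elements missing.

Let $\cS$ be the given $q$-LCS and put $p=\big(\frac{\ln n}{\delta n}\big)^{1/(q-1)}$. We must show that $\rank(\cS)\le7pn$, so we may assume $p<1$. Set
$$\mu=\delta n\,p^{q-2}=\frac{\ln n}{p},\qquad\text{and note that}\qquad 2\le\ln n\le\mu\le\delta n.$$
Split each $q$-set $T$ into a pair $P_T$ and $q-2$ other elements. Let $J$ contain each element of $[n]$ independently with probability $p$, and let $Y_i$ be the number of $T\in M_i$ with $T\setminus P_T\subseteq J$. The members of $M_i$ are disjoint, so $Y_i$ is binomial with mean at least $\mu$. Its variance is at most its mean, so Chebyshev's inequality gives $\prob[Y_i<\mu/2]\le4/\mu$. Hence the set $K=J\cup\{i:Y_i<\mu/2\}$ satisfies
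$$\E|K|\le pn+\frac{4n}{\mu}=pn+\frac{4pn}{\ln n}\le3pn.$$
Fix an outcome with $|K|\le3pn$.

Let $\cS'$ be the spanoid on $[n]$ with a rule $P\to i$ whenever $|P|=2$ and $K\cup P\models i$ in $\cS$. For each $i$, at least $\mu/2$ of the disjoint pairs $P_T$ with $T\in M_i$ give such a rule: all of them do if $i\in K$, and at least $Y_i\ge\mu/2$ do otherwise. Thus $\cS'$ is a $2$-LCS with error-tolerance $\mu/(2n)$. If $A$ spans $[n]$ in $\cS'$, then $K\cup A$ spans $[n]$ in $\cS$, by transitivity. Theorem~\ref{thm-2} now gives
$$\rank(\cS)\le|K|+\rank(\cS')\le3pn+\frac{2n}{\mu}\Big(\ln\frac\mu2+2\Big)\le3pn+\frac{4n\ln n}{\mu}=7pn,$$
which is the claimed bound. \qed

\section{Constructing $q$-LCSs with high rank}\label{sec-lower}

If we stop a derivation from a small spanning set partway, we get a set $X$ that contains a member of $M_i$ for most $i\in X$. Random matchings are unlikely to admit such a set when $|X|$ is a small multiple of $R$.

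\begin{proof}[Proof of lower bound from Theorem~\ref{thm-q}]
Put $s=\lfloor R/4\rfloor$ and $r=\lfloor s/(2\log_2n)\rfloor$. Since $64\le\sqrt n\le R\le n$, we have $16\le s\le n$ and $s\ge R/5$.

Suppose that the rank is at most $r$. Take a spanning set $A$ of size exactly $r$, and apply rules one at a time until it has grown to a set $X$ of size $s$. Then
\begin{equation}\label{eq-witness}
\text{for every $i\in X\setminus A$, some member of $M_i$ is contained in $X$.}
\end{equation}

Now fix any sets $A\subseteq X$ of sizes $r$ and $s$. A uniformly random $q$-set lies in $X$ with probability at most $(s/n)^q$. Since $(R/n)^{q-1}=1/(\delta n)$, the probability that a given $M_i$ has a member inside $X$ is at most
$$\delta n\Big(\frac sn\Big)^q=\frac sn\Big(\frac sR\Big)^{q-1}\le\frac{s}{16n}.$$
The matchings are independent, so \eqref{eq-witness} has probability at most $(s/16n)^{s-r}$. There are at most $\binom ns2^s\le(2en/s)^s$ pairs $(A,X)$. Therefore
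$$\prob[\rank\le r]\le\Big(\frac{2en}{s}\Big)^s\Big(\frac{s}{16n}\Big)^{s-r}=\Big(\frac e8\Big)^s\Big(\frac{16n}{s}\Big)^r\le2^{-s}n^r\le2^{-s/2}\le2^{-\sqrt n/10}.$$
Outside this event, the rank is at least $r+1>s/(2\log_2n)\ge R/(10\log_2n)$.
\end{proof}

For completeness, we also verify the example from \cite{DGGW20} that matches Theorem~\ref{thm-2}. It plays no part in the proof of Theorem~\ref{thm-q}.

\begin{example}[Copies of the Hadamard code]\label{ex-hadamard}
{\em Let $1/n\le\delta\le1/4$, and choose $k$ with $2\delta n\le2^k<4\delta n$. Place $\lfloor n/2^k\rfloor\ge1/(8\delta)$ disjoint copies of $\F_2^k$ inside $[n]$, with the rules $\{u,v\}\to u+v$ for distinct $u,v$ in the same copy. Let every pair span the zero vectors and the leftover elements. A non-zero vector $w$ is spanned by the $2^{k-1}\ge\delta n$ disjoint pairs $\{u,u+w\}$, so this is a $2$-LCS with error-tolerance $\delta$. Within a copy, derivations never leave the linear span of the starting vectors. A spanning set must therefore contain a basis of every copy, and the rank is at least $\log_2(2\delta n)/(8\delta)$.}
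\end{example}

\section{Conclusion and open problems}\label{sec-conclusion}

The spanoid barrier follows from a count of triples, one application of Chebyshev's inequality and one union bound. These arguments leave two questions open.
\begin{enumerate}
\item For fixed $q\ge3$ and $\delta$, the two bounds in Theorem~\ref{thm-q} differ by a factor of order $(\log n)^{1+\frac1{q-1}}$. Which power of $\log n$ is correct?
\item The $q$-LCSs of Section~\ref{sec-lower} are random. Is there an equally short proof for an explicit family? The problem of finding such a family was raised in \cite{DGGW20}, where it is related to the construction of unbalanced expanders.
\end{enumerate}

\end{document}
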